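\documentclass[prl,twocolumn,showpacs,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\mathop{\text{tr}}\nolimits}

\begin{document}

\title{Critical Number of Fermions for Mass Generation \\
by a Magnetic Field in Chiral Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fermion mass operator in a strong magnetic field is studied in
electrodynamics with $N$ copies of an anomaly-free set of Weyl fermions.
The vertex is not truncated. The couplings of the lowest Landau level are
evolved by the renormalization group equation that is exact in these
couplings at the leading order in $1/N$. If no two charges of the set are
opposite, its solution is proved to stay bounded at all scales, uniformly in
the transverse cutoffs and as the coupling constant $\alpha$ tends to zero.
The mass anomalous dimension then never exceeds $\text{const}/N$ and no
dynamical mass arises, although the interaction is attractive and the leading
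log approximation has a pole. Thus, within the $1/N$ expansion, the finite
critical number $N_{cr}$ that was proposed and then rejected for QED does
exist in chiral theories, and magnetic catalysis is not universal.
\end{abstract}

\pacs{11.30.Rd, 11.15.Pg, 11.10.Hi, 12.20.Ds}

\maketitle

A strong magnetic field $B$ confines charged fermions to the lowest Landau
level, where the motion is one-dimensional and every loop can bring a large
logarithm. The consequences for the electron mass have been studied since the
work of Jancovici~\cite{Jancovici}. The best known of them is magnetic
catalysis~\cite{GMS1,Review}: an arbitrarily weak attraction is expected to
give a mass $m$ to initially massless fermions. For QED with $N$ Dirac
flavors, the rainbow approximation with a screened photon
gives~\cite{GMS2,KM}
\begin{equation}
\frac{\alpha}{2\pi}\left(\ln\frac{\pi}{N\alpha}-\gamma_{\text{E}}\right)
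\ln\frac{eB}{m^2}=1,
\label{eq:rainbow}
\end{equation}
where $\gamma_{\text{E}}$ is the Euler constant and $\alpha$ is taken at the
scale $\sqrt{eB}$.

Kuznetsov and Mikheev~\cite{KM} rewrote Eq.~(\ref{eq:rainbow}) in terms of
the coupling at the scale $m$. They concluded that a critical number $N_{cr}$
exists, with two values of the mass below it and unbroken chiral symmetry
above it. Gusynin, Miransky and Shovkovy objected~\cite{Comment} that
Eq.~(\ref{eq:rainbow}) fails at large $N$, and that its two solutions belong
to two different theories. Their gap equation gives
$m\simeq\sqrt{eB}\,e^{-N}$ for $N\gg\pi/\alpha$~\cite{Comment,LargeN}, and
the absence of a critical number has been accepted since then. However, both
sides used the bare vertex. Both also considered only Dirac fermions, where
the two members of a pair occupy Landau levels of equal degeneracy.

In this Letter we remove both restrictions. We show that, at the leading
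order in $1/N$, a magnetic field generates no mass in any Abelian theory
whose Weyl fermions contain no pair of opposite charges. The effect has no
relation to the Landau pole and persists at arbitrarily small $\alpha$.

Two lines of earlier work are close to ours. The competition between ladder
and crossed diagrams on the lowest Landau level was treated for electron
gases, in the leading log (parquet) approximation, in
Refs.~\cite{Brazovskii,Yakovenko,Manoj}. The idea that unequal numbers of
left and right movers can prevent a gap is the chiral stabilization of
Andrei, Douglas and Jerez~\cite{ADJ}, see also~\cite{LeClair,GS}. Those
results concern two copies of one finite-dimensional current algebra at
different levels. Here the algebras are infinite-dimensional and different,
and the Coulomb interaction makes the couplings singular at small momenta, so
a separate analysis is needed.

Consider left-handed Weyl fermions $\psi_i$, $i=1,\dots,\nu$, with nonzero
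charges $Q_ie$ and $N_i=n_iN$ flavors. The gauge anomaly cancels if
$\sum_i n_iQ_i^3=0$. We call the set purely chiral if all $|Q_i|$ are
different. Examples are $Q_i=(1,5,-7,-8,9)$ with $n_i=1$, and the
hypercharges of a Standard Model generation. Ordinary QED is the excluded
case $\nu=2$, $Q_1=-Q_2$. We put $eB=1$ and direct the field along the $z$
axis.

On the lowest Landau level, $\psi_i$ moves along $z$ in the direction
$\eta_i=\text{sgn}\,Q_i$ and has $|Q_i|/2\pi$ states per unit area. Its
guiding center $R$ obeys $[R_x,R_y]=-i/Q_i$. The flavor-singlet densities
\begin{equation}
j_i(z,q)=\left(\frac{2\pi}{N_i|Q_i|}\right)^{1/2}
\psi_i^\dagger\, e^{-iq\cdot R}\,\psi_i ,
\end{equation}
where $q$ is the transverse momentum, form a current algebra
(cf.~\cite{GMP}). Its invariant form, given by the Schwinger term, is
$\eta=\text{diag}(\eta_i)$. Its structure constants with lower indices are
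proportional to $N^{-1/2}f_i(q\wedge p)$, where $q\wedge p=q_xp_y-q_yp_x$ and
\begin{equation}
f_i(x)=\frac{\sin\omega_ix}{\sqrt{n_i|Q_i|}},\qquad
\omega_i=\frac{1}{2|Q_i|}.
\label{eq:f}
\end{equation}

The only marginal interactions allowed by the flavor symmetry, the transverse
translations and rotations, and the boosts along $z$ are products of one
right-moving and one left-moving current. At large $N$, the Hamiltonian of
the currents at a longitudinal momentum scale $k\ll\sqrt{eB}$ is therefore
\begin{equation}
{\mathcal H}=\pi\int\frac{dz\,d^2q}{(2\pi)^2}\;j^T(-q)\,H(q)\,j(q).
\label{eq:Ham}
\end{equation}
The real symmetric positive $\nu\times\nu$ matrix $H$ depends on $|q|$, and
boost invariance requires $H\eta H=\eta$. Free fermions have $H=1$.

The photon fixes the initial value of $H$. We use the gauge
$q\cdot A_\bot=0$, in which the fields $A_0\pm A_3$ have a nonderivative
quadratic action at $k\ll q$ and can be integrated out. For
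$\eta_i=-\eta_j$, one-photon exchange gives
\begin{equation}
H_{ij}\simeq-\frac{2\alpha}{\pi q^2}\sqrt{N_iN_j|Q_iQ_j|^3}\;
e^{-(\omega_i+\omega_j)q^2/2}.
\label{eq:Born}
\end{equation}
After the chains of fermion loops are summed, $H$ has two eigenvalues
$e^{\pm\phi_0}$ different from unity, with
\begin{equation}
e^{\phi_0}=1+\frac{m_\gamma^2}{q^2}\,{\mathcal F}(q),\qquad
m_\gamma^2=\frac{\alpha}{\pi}\sum_iN_i|Q_i|^3 .
\label{eq:phi0}
\end{equation}
Here ${\mathcal F}$ is a form factor with ${\mathcal F}(0)=1$ and Gaussian
decay; for QED it equals $e^{-q^2/2}$. Higher Landau levels give relative
corrections of order $N\alpha$, which we take to be small. Anomaly
cancellation is needed for the pole to lie exactly at $q=0$. Our bounds will
use only the property
\begin{equation}
\|H(q)-1\|\le M_0\,\frac{e^{-\sigma q^2}}{q^2}
\quad\text{at }k\sim\sqrt{eB},
\label{eq:class}
\end{equation}
with some constants $M_0,\sigma>0$. These can be kept fixed as $\alpha\to0$.
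Additional short-range interactions that respect the symmetries are also
covered by Eq.~(\ref{eq:class}).

The beta function of a Hamiltonian quadratic in currents is known exactly in
the couplings, at the leading order in the inverse level. Let $\eta_{AB}$ and
$f_{AB}{}^C$ be the invariant form and the suitably normalized structure
constants of the algebra. Let $R^{AB}$ be the matrix of the Hamiltonian and
$R_{AB}$ its inverse. Then (Eq.~(3.28) of Ref.~\cite{SST}; see~\cite{PSY} for
an arbitrary signature of $\eta$)
\begin{eqnarray}
\frac{dR_{AB}}{d\ln k}&=&\frac14\,(R_{AC}R_{BF}-\eta_{AC}\eta_{BF})\,
f_{KH}{}^Cf_{DE}{}^F
\nonumber\\*
&&\times\,(R^{KD}R^{HE}-\eta^{KD}\eta^{HE}).
\label{eq:SST}
\end{eqnarray}
With the structure constants~(\ref{eq:f}) this becomes
\begin{eqnarray}
&&\dot H=\eta X\eta-HXH,\quad X(q)=\int d^2p\;Y(p,q-p),\quad
\label{eq:flow}\\
&&Y_{ij}(p,p')=f_if_j\left[H_{ij}(p)H_{ij}(p')-\delta_{ij}\right].
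\nonumber
\end{eqnarray}
The argument of $f_i$ is $p\wedge p'$, and the dot denotes the derivative
with respect to
\begin{equation}
t=\frac{1}{4\pi N}\ln\frac{eB}{k^2}.
\end{equation}
Since $Y$ vanishes for free modes, the infinite dimension of the algebra
causes no divergence. For $\nu=2$ and constant $f_i$, Eq.~(\ref{eq:flow})
reduces to the known flow for two currents of unequal levels~\cite{SSS}. For
small $\phi=-H_{ij}$ with $\eta_i=-\eta_j$, it becomes the parquet equation
\begin{equation}
\dot\phi(q)=2\int d^2p\;f_if_j\,\phi(p)\,\phi(q-p).
\label{eq:parquet}
\end{equation}
The kernel is proportional to
$\cos(\omega_i-\omega_j)x-\cos(\omega_i+\omega_j)x$ with $x=p\wedge q$. The
first term is the ladder diagram, whose coefficient fixes the normalization
of $t$, and the second is the crossed diagram.

The usual criterion would predict a mass from Eq.~(\ref{eq:parquet}). Indeed,
put $y=\int d^2q\,\phi^2$ and $T=\int d^2q\,\phi\dot\phi$. The cubic form $T$
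is symmetric, so $\dot y=2T$ and $\dot T=3\int d^2q\,\dot\phi^2\ge3T^2/y$. If
$T(0)>0$, then $T/y^{3/2}$ increases and $y$ diverges at a finite $t$ (this
is the concavity argument of Ref.~\cite{Levine}). The
function~(\ref{eq:Born}) is a superposition of Gaussians with coefficients of
one sign. For $p_1+p_2+p_3=0$, the integral of
$\cos(\omega\,p_1\wedge p_2)\exp(-\sum_as_ap_a^2)$ equals
$\pi^2/(s_1s_2+s_2s_3+s_3s_1+\omega^2/4)$, which decreases with $\omega^2$.
Hence $T(0)>0$ at weak coupling, for any charges of opposite signs.

Let us show that the full equation~(\ref{eq:flow}) behaves quite differently.
We impose it for $q_{min}\le q\le q_{max}$ and put $H=1$ at other momenta.
Denote $h=H-1$ and $\tau=\tr h$. We call a momentum soft if $q<r$ and hard
otherwise, where $r^2=\frac12\min_i|Q_i|$, and define
\begin{equation}
I=\int_{q\ge r}d^2q\;\tau,\qquad J=\int_{q<r}d^2q\;q^6\,\tau .
\end{equation}
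Our main result is the following. \emph{For every purely chiral set and all
continuous initial data obeying Eq.~(\ref{eq:class}), the solution of
Eq.~(\ref{eq:flow}) exists for all $t\ge0$, and}
\begin{equation}
I(t)+J(t)\le K .
\label{eq:main}
\end{equation}
Here and below, $K$ and $\kappa$ stand for positive constants that depend
only on $Q_i$, $n_i$, $M_0$ and $\sigma$. They do not depend on $t$, $N$,
$q_{min}$ or $q_{max}$. To prove Eq.~(\ref{eq:main}), we find a functional
that decreases along the flow and show that it is large whenever $I+J$ is
large.

We begin with some algebra. The constraint $H\eta H=\eta$ implies
$H^{-1}=\eta H\eta$ and $H^{1/2}\eta H^{1/2}=\eta$. Therefore $H\ge\pm\eta$
and $h_{ii}\ge0$. The eigenvalues of $H$ other than unity come in pairs
$e^{\pm\phi}$, whence $\|H\|\le\tau+2$ and $\tr h^2\le\tau^2+2\tau$.

Consider a triangle $p_1+p_2+p_3=0$, with $x=p_1\wedge p_2$, and label
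functions of $p_a$ by the index $a$. For a real vector $v$, put
$w=\text{diag}(f_iv_i)$ and
\[
Z=H_3^{1/2}wH_2^{1/2}-H_3^{-1/2}wH_2^{-1/2}.
\]
Since $w$ commutes with $\eta$, we have $\tr Z^TZ=2\,v^TY(p_2,p_3)\,v$. Thus
$Y\ge0$. Moreover, the $i$th diagonal element of $H_3^{1/2}ZH_2^{-1/2}$ is
$w_i(H_{3,ii}-H_{2,ii})$. The Cauchy--Schwarz inequality then gives, for
every $i$,
\begin{equation}
v^TY(p_2,p_3)\,v\ge v_i^2f_i^2\left[\cosh(\chi_{2,i}-\chi_{3,i})-1\right],
\label{eq:Ybound}
\end{equation}
where $\chi_i=\ln H_{ii}$.

Now define $\Phi=\int d^2p_1\,d^2p_2\;\Pi$, with
\begin{eqnarray}
\Pi&=&\tr\left[H_1Y(p_2,p_3)\right]-\sum_if_i^2\,(h_{2,ii}+h_{3,ii})
\label{eq:Pi1}\\
&=&\sum_{i,j}f_if_j\,h_{1,ij}h_{2,ij}h_{3,ij}
+\sum_{a<b}\sum_if_i^2\,h_{a,ii}h_{b,ii}.\qquad
\label{eq:Pi2}
\end{eqnarray}
The second form shows that $\Pi$ is symmetric in the three sides, so that
$\delta\Phi=3\int d^2q\,\tr(X\delta H)$. With $\hat X=H^{1/2}XH^{1/2}$, the
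flow reads $H^{-1/2}\dot HH^{-1/2}=\eta\hat X\eta-\hat X$. This matrix
anticommutes with $\eta$, so the constraint is preserved, and
\begin{equation}
\dot\Phi=-\frac32\int d^2q\,\tr\left(H^{-1}\dot H\right)^2\le0 .
\label{eq:mono}
\end{equation}
The gradient property is a known feature of Eq.~(\ref{eq:SST})~\cite{SV};
what we need in addition is a lower bound on $\Phi$. Note that
$F\equiv\max_if_i^2\le K\min(1,x^2)$, and that $|x|$ does not exceed the
product of any two sides. With Eq.~(\ref{eq:class}), this makes all integrals
in $\Phi(0)$ converge without the cutoffs. Hence $\Phi(t)\le\Phi(0)\le K$.

Two pointwise bounds follow from Eq.~(\ref{eq:Pi1}). Since $H_1\ge\pm\eta$
and $Y\ge0$, we have $\tr H_1Y\ge|\tr\eta Y|$, which gives
\begin{eqnarray}
\Pi&\ge&\Psi_{23}-2F(\tau_2+\tau_3),
\label{eq:A}\\
\Psi_{23}&=&\Big|\sum_i\eta_if_i^2\,h_{2,ii}h_{3,ii}\Big| .
\nonumber
\end{eqnarray}
Using instead Eq.~(\ref{eq:Ybound}) averaged over $i$, we obtain
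\begin{eqnarray}
\Pi&\ge&g_1-F(\tau_2+\tau_3),
\label{eq:B}\\
g_1&=&\frac1\nu\sum_if_i^2H_{1,ii}
\left[\cosh(\chi_{2,i}-\chi_{3,i})-1\right].
\nonumber
\end{eqnarray}
Any side of the triangle may be taken as side 1 in these bounds.

The chirality of the set is used in exactly two places. First, for all real
$z_i$ and all $\xi\ge r^2$,
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,
\Big|\sum_iz_if_i^2(\xi\sin\theta)\Big|\ge\kappa\sum_i|z_i| .
\label{eq:angle}
\end{equation}
The functions $\sin^2\omega_ix$ are linearly independent on any interval
because the $\omega_i$ are different. The left side is therefore a norm of
$z$, continuous in $\xi$, and the bound holds on compact ranges of $\xi$. As
$\xi\to\infty$, the angular average of $f_i^2\cos(2\omega_j\xi\sin\theta)$
tends to $-\delta_{ij}/(4n_i|Q_i|)$, since $J_0(\infty)=0$ for the Bessel
function. This gives the bound at large $\xi$.

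Second, for $i\ne j$ and any real function $u(|q|)$,
\begin{equation}
\Big|\int d^2p_1\,d^2p_2\;f_if_j\,u_1u_2u_3\Big|
\le K\Big(\int d^2q\,u^2\Big)^{3/2}.
\label{eq:HS}
\end{equation}
To see this, take the Hermitian operator $U=\int d^2q\,u(q)e^{iq\cdot R}$
with $[R_x,R_y]=2i\omega$, $\omega>0$. Then
\[
\text{Tr}\,U^2=\frac\pi\omega\int u^2,\qquad
\text{Tr}\,U^3=\frac\pi\omega\iint u_1u_2u_3\cos\omega x ,
\]
and $|\text{Tr}\,U^3|\le(\text{Tr}\,U^2)^{3/2}$. The product $f_if_j$
contains the frequencies $\omega=|\omega_i\pm\omega_j|$, and both are
nonzero.

We now estimate $\Phi$ triangle by triangle. Fix a large number $\Lambda$.
Call a hard momentum heavy if $\tau>\Lambda$ and light otherwise, and call
two hard momenta alike if both are heavy or both are light. The area of the
heavy set is at most $I/\Lambda$. There are three kinds of triangles.

(i) All sides are light. We use Eq.~(\ref{eq:Pi2}). Its diagonal terms are
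not less than $\Psi_{12}+\Psi_{23}+\Psi_{31}$. To the terms with $i\ne j$ we
apply Eq.~(\ref{eq:HS}), taking for $u$ the restriction of $h_{ij}$ to the
light set. Since $\int u^2\le(\Lambda+2)I$, they contribute at least
$-K[(\Lambda+2)I]^{3/2}$.

(ii) All sides are hard and at least one is heavy. We use Eq.~(\ref{eq:A})
with the sides 2 and 3 alike, averaging over the three choices if all sides
are heavy. Whenever $\tau_a$ enters the negative term, some other side is
heavy. Summing over the six ordered pairs of sides, we find that these terms
contribute at least $-12F_{max}I^2/\Lambda$, where $F_{max}=\sup_xF$.

(iii) Some side is soft. Call a soft side admissible if it is at most three
times as long as the shortest side. We average Eqs.~(\ref{eq:A})
and~(\ref{eq:B}) over all admissible choices of side 1, so that each
inequality has a weight of at least $1/6$. The negative terms integrate to at
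most
\[
K\int d^2p_2\;\tau_2\int_{p_1\le\min(r,3p_2)}d^2p_1\,F\le K(I+J).
\]
If two sides of such a triangle are hard, the third is admissible.

In all three cases, every pair of alike sides supplies its $\Psi$ with a
weight of at least $1/6$. The function $\Psi_{23}$ depends on the angle
between $p_2$ and $p_3$ only through $x$, so Eq.~(\ref{eq:angle}) applies.
The total of these terms is at least
\[
\frac\kappa2\sum_i\Big[\Big(\int_{\text{light}}h_{ii}\Big)^2
+\Big(\int_{\text{heavy}}h_{ii}\Big)^2\Big]\ge\frac{\kappa}{4\nu}I^2 .
\]
Choosing $\Lambda=96\nu F_{max}/\kappa$ and keeping the terms $g_1$, we get
\begin{eqnarray}
\Phi&\ge&\frac{\kappa}{8\nu}I^2
+\frac{1}{2\nu}\sum_i\int_{a<r}d^2a\;H_{ii}(a)\,G_i(a)
\nonumber\\*
&&-\,K\left(I^{3/2}+I+J\right).
\label{eq:Phi1}
\end{eqnarray}
Here
\[
G_i(a)=\int d^2b\;f_i^2(a\wedge b)
\left\{\cosh[\chi_i(b+a)-\chi_i(b)]-1\right\},
\]
and the integration is over $|b|\ge|a|/3$, $|b+a|\ge|a|/3$.

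It remains to control $J$. We claim that for any $L>0$ there is a constant
$K_L$ such that
\begin{equation}
\int_{a<r}d^2a\;a^6H_{ii}\le\frac1L\int_{a<r}d^2a\;H_{ii}G_i+K_L(1+I).
\label{eq:soft}
\end{equation}
The reason is that $H_{ii}$ cannot become large at soft momenta without
varying, and its variation makes $G_i$ large.

To prove Eq.~(\ref{eq:soft}), drop the index $i$ and fix a soft vector $a$ of
length $s$. Put $\rho=\lambda s$, where $\lambda=1,2,4,\dots$ and the
sequence ends when $3r/2\le\rho<3r$. Let $\langle\dots\rangle_\lambda$ be the
uniform average over radii $\rho'$, $\rho''$ in the interval
$[2\rho/3,3\rho/2]$. Any two such radii are the lengths of vectors $b$ and
$b+\lambda a$, and in this region $d^2b\ge d\rho'd\rho''$. A triangle with
base $\rho$ and these two sides has a height of at least $\rho/3$. Hence
$s\rho/3\le|a\wedge b|\le5r^2$, and $f^2\ge(s\rho)^2/K$ by our choice of $r$.
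All the points $b,\,b+a,\dots,b+\lambda a$ have the same wedge product with
$a$ and lengths of at least $s/3$. Writing $\chi(b+\lambda a)-\chi(b)$ as a
sum of $\lambda$ steps and using the Cauchy--Schwarz inequality, we find
\begin{equation}
\left\langle[\chi(\rho')-\chi(\rho'')]^2\right\rangle_\lambda
\le\frac{K}{\rho^2}\,\frac{\lambda^2G(a)}{s^2\rho^2}
=\frac{KG(a)}{\lambda^2s^6}.
\label{eq:var}
\end{equation}
Consecutive intervals overlap in a fixed proportion, so the means of $\chi$
over them differ by at most $KG^{1/2}/(\lambda s^3)$. The sum of these
differences converges. The last interval is hard, and the mean of $\chi$ over
it is at most $\ln(1+KI)$ by Jensen's inequality. Therefore
\[
\langle\chi\rangle_1\le\ln(1+KI)+K\,(G/s^6)^{1/2}.
\]
For $\lambda=1$ we can keep the hyperbolic cosine in Eq.~(\ref{eq:var}),
which gives $\langle e^{\chi}\rangle_1\langle e^{-\chi}\rangle_1\le1+KG/s^6$.
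Also $\langle e^{-\chi}\rangle_1\ge e^{-\langle\chi\rangle_1}$. Consequently,
\begin{equation}
G(a)\le Ls^6\quad\Longrightarrow\quad
\langle e^\chi\rangle_1\le K_L(1+I).
\label{eq:alt}
\end{equation}
Divide the soft disc into rings whose outer and inner radii are in the ratio
$3/2$. If a ring contains a point with $G\le Ls^6$, it lies inside the
interval $[2s/3,3s/2]$. By Eq.~(\ref{eq:alt}) it then contributes at most
$K_L(1+I)s^8$ to the left side of Eq.~(\ref{eq:soft}), and these
contributions form a convergent geometric series. On the remaining rings
$a^6<G/L$. This proves Eq.~(\ref{eq:soft}).

Inserting Eq.~(\ref{eq:soft}) with a large enough $L$ into
Eq.~(\ref{eq:Phi1}), we arrive at
\begin{equation}
\Phi\ge\frac{\kappa}{8\nu}I^2+J-K\left(1+I^{3/2}\right).
\label{eq:Phi2}
\end{equation}
Together with $\Phi(t)\le K$, this gives Eq.~(\ref{eq:main}) as long as the
solution exists. At fixed cutoffs, Eq.~(\ref{eq:flow}) is an ordinary
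differential equation in the space of continuous matrix functions, and
Eq.~(\ref{eq:main}) bounds $\int d^2q\,\tau$. Since $X\ge0$,
\[
\dot\tau\le\tr X\le F_{max}\Big(2+\sup_q\tau\Big)\int d^2p\;\tau .
\]
Thus $\sup_q\tau$ grows at most exponentially, and the solution exists for
all $t$. The proof is complete.

Let us turn to the mass operator. For $\eta_i=-\eta_j$, the bilinear
$\psi_i\psi_j$ is a mass term of the one-dimensional fermions. It carries the
charge $Q_i+Q_j\ne0$, so the pair has Landau levels $l=0,1,\dots$ of its own.
We probe it by a small external source $m_0$ in the level $l$, and denote the
running mass by $M(k)$. The bilinear inserts the charges
$(2\pi/N_i|Q_i|)^{1/2}e^{-iq\cdot R_i}$, and likewise for $j$, into the
Hamiltonian~(\ref{eq:Ham}). To order $1/N$ the shift of its dimension is the
corresponding zero-mode energy, as for a Gaussian field
(cf.~\cite{GSS}). Hence $\gamma=-d\ln M/d\ln k$ equals
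\begin{eqnarray}
\gamma&=&-\frac{1}{2\pi N}\int d^2q\,\bigg[
\frac{h_{ii}}{2n_i|Q_i|}+\frac{h_{jj}}{2n_j|Q_j|}
\nonumber\\*
&&\qquad\qquad+\,\frac{H_{ij}\,{\mathcal L}_l(q)}{\sqrt{n_in_j|Q_iQ_j|}}\bigg].
\label{eq:gamma}
\end{eqnarray}
The function ${\mathcal L}_l=e^{-\Delta q^2/2}L_l(\Delta q^2)$, where
$\Delta=|\omega_i-\omega_j|$ and $L_l$ is the Laguerre polynomial, is the
expectation value of $e^{iq\cdot(R_i-R_j)}$ in the level $l$. As a check,
take QED, where ${\mathcal L}_l=1$. Then Eqs.~(\ref{eq:phi0})
and~(\ref{eq:gamma}) give at $t=0$
\[
\gamma=\int\frac{d^2q}{2\pi N}\left(1-e^{-\phi_0}\right)
\simeq\frac\alpha\pi\left(\ln\frac{\pi}{N\alpha}-\gamma_{\text{E}}\right),
\]
which reproduces the coefficient in Eq.~(\ref{eq:rainbow}), including the
constant $\gamma_{\text{E}}$ found in Ref.~\cite{KM}.

The $2\times2$ minors of the positive semidefinite matrices $H\pm\eta$ give
$H_{ij}^2\le h_{ii}h_{jj}+2\min(h_{ii},h_{jj})$. Therefore
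\[
|H_{ij}|\le\sqrt{h_{ii}h_{jj}}+\min(1,\sqrt\tau\,).
\]
The first term on the right is compensated by the two diagonal terms of
Eq.~(\ref{eq:gamma}), because $|{\mathcal L}_l|\le1$. For the second we use
$\int d^2q\,{\mathcal L}_l^2=\pi/\Delta$ and Eq.~(\ref{eq:main}). The result
is
\begin{equation}
\gamma\le\frac{\pi r^2+\sqrt{\pi I/\Delta}}
{2\pi N\sqrt{n_in_j|Q_iQ_j|}}\le\frac{\Gamma}{N}
\label{eq:gbound}
\end{equation}
at all scales and for all $l$, with $\Gamma$ independent of $N$ and $\alpha$.
The same bound holds for $\psi_i^\dagger\psi_j$, with
$\Delta=\omega_i+\omega_j$.

Thus $M(k)\alt m_0\,(\sqrt{eB}/k)^{\Gamma/N}$, and the mass operator has no
pole. The physical mass, defined by $m=M(m)$, obeys
\begin{equation}
m\alt\sqrt{eB}\left(\frac{m_0}{\sqrt{eB}}\right)^{N/(N+\Gamma)} .
\label{eq:mass}
\end{equation}
It vanishes together with the source, in contrast to the solution of
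Eq.~(\ref{eq:rainbow}).

The bilinear is charged, so it is useful to have a gauge-invariant form of
this conclusion. The quadratic form $\tr(H^{-1}dH)^2$ is the Zamolodchikov
metric of the Gaussian couplings, and Eq.~(\ref{eq:mono}) is the
$c$-theorem~\cite{Zamolodchikov} for our system. Recalling the factor $1/N$
in the definition of $t$, we see that the effective central charge per flux
quantum decreases by a numerical multiple of $[\Phi(0)-\Phi(t)]/N$. By
Eq.~(\ref{eq:Phi2}), the total loss is $O(1/N)$, whereas a gap for the
flavors of one pair would remove an amount of order $N$. The fermions do not
become free either. At weak coupling $\Phi(0)$ is dominated by the cubic
terms $-T(0)<0$, so the flow cannot return to $H=1$, where $\Phi=0$.

The scope of these results is as follows. The bound~(\ref{eq:main}) is a
rigorous property of Eq.~(\ref{eq:flow}), which is the leading term of the
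$1/N$ expansion. We have not estimated the higher terms, and the conclusion
for large finite $N$ relies on this expansion in the usual way. What we have
excluded is the growth of the couplings by which such an expansion normally
signals a gap. We have not calculated $N_{cr}$, nor decided whether a given
set acquires a mass at small $N$. For Dirac fermions both
Eqs.~(\ref{eq:angle}) and~(\ref{eq:HS}) fail, so our result does not restore
the critical number or the doublet of masses in ordinary QED.

In a purely chiral theory, on the other hand, the possibility raised in
Ref.~\cite{KM} is realized. There is a finite $N_{cr}$, bounded uniformly as
$\alpha\to0$, above which the fermions remain massless and the chiral flavor
symmetry $\prod_iSU(N_i)$ is unbroken. Attraction and the reduction to one
dimension are therefore not sufficient for magnetic catalysis.

\end{document}
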